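\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Fs}{\mathsf{F}_{\!\mathsf{s}}}
\newcommand{\Gs}{\mathsf{G}_{\mathsf{s}}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\must}{\mathit{must}}
\newcommand{\pre}{\mathit{pre}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}

\begin{document}

\title{Short Proofs for the Translation of LTL to Deterministic Rabin
  Automata Beyond the (F,G)-Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

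\begin{abstract}
  Babiak, Blahoudek, K\v{r}et\'{i}nsk\'{y}, and Strej\v{c}ek translate an LTL
  fragment larger than LTL($\F,\G$) to deterministic Rabin automata by
  determinizing a class of alternating automata. We give short,
  self-contained proofs of their results. The determinization theorem reduces
  to a single rule for prolonging a run. For formulae, alternating automata
  can be dropped altogether: the set of true eventualities decreases along a
  word, and its limit is the unique solution of a triangular system of
  conditions on letters. The same triangular shape lowers the bound on the
  size of the Rabin automaton from $2^{\mO(2^{n+\log\log n})}$ to
  $2^{\mO(2^n)}$.
\end{abstract}

\section{Introduction}

Specifications in \emph{linear temporal logic (LTL)}~\cite{Pnu77} are usually
processed as $\omega$-automata. Probabilistic model checking and reactive
synthesis commonly ask for deterministic ones~\cite{BK08}, such as
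\emph{deterministic Rabin automata (DRA)}.

One way to a DRA leads through a B\"uchi automaton and Safra's
construction~\cite{Saf88}. Another exploits the structure of the formula.
K\v{r}et\'{i}nsk\'{y} and Esparza~\cite{KE12} took the second way for
LTL($\F,\G$), and Babiak et al.~\cite{BBKS13} followed it for the larger
fragment LTL($\Fs,\Gs$) with strict operators. The main theorem
of~\cite{BBKS13} states that a \emph{may/must alternating automaton (MMAA)}
with $n$ states is equivalent to an explicit \emph{transition-based
  generalized deterministic Rabin automaton (TGDRA)} with at most $2^{2^n}$
states and $2^n$ pairs. Together with the translation of LTL to alternating
automata~\cite{GO01} and a degeneralization, it gives a DRA with
$2^{\mO(2^{n+\log\log n})}$ states for a formula of length $n$. The
construction also tolerates the operators $\X$ and $\mathsf{U}$ on top of the
fragment. Later translations handle the whole LTL~\cite{EKS18,SE20}, but they
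need more machinery, build different automata, and have bounds of the weaker
form $2^{2^{\mO(n)}}$.

We reprove the main theorem and its consequences, without relying on any cited
result, in three steps.
\begin{enumerate}
\item We prove the theorem on MMAA for the very automaton of~\cite{BBKS13}
  (Section~\ref{sec:mmaa}). The original proof takes three lemmata about runs
  \emph{bounded} by a set of states. It builds such a run by a definition
  with three cases, whose purpose is to keep all configurations in a
  prescribed family. We observe that the run need not be bounded. One rule
  for all states then suffices, and the assumption of~\cite{BBKS13} on the
  co-B\"uchi states becomes unnecessary.
\item We translate formulae straight to TGDRA with the same bounds
  (Section~\ref{sec:ltl}). This proof is independent of the first one. It
  uses no alternating automaton and no normal form for negations, and it
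  proves both language inclusions at once.
\item We degeneralize both kinds of TGDRA with counters that have three
  values each and are shared among the pairs (Section~\ref{sec:dra}). The
  resulting DRA has at most $12^{2^n}$ states.
\end{enumerate}
Section~\ref{sec:beyond} proves the extensions to larger classes, which are
only sketched in~\cite{BBKS13}.

Several ingredients come from earlier work. In the first step, the passage
from runs to pairs and the preference for non-looping transitions are those
of~\cite{BBKS13}, so the gain there is a leaner argument along the same route.
The second step is closest to~\cite{KE12}, where states are Boolean functions
and each pair guesses formulae that hold in the limit. That paper proves
soundness and completeness separately, through a Muller condition. We ask for
the exact limit and replace both arguments by its uniqueness. The
stabilization of eventualities goes back at least to~\cite{SC85}, and words
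are classified by their limit behaviour in~\cite{EKS18,SE20}. Computing truth
values backwards is classical as well~\cite{CKS81,PW17}. The third step
modifies the usual counter construction; we do not know an earlier source for
the sharing or for the resulting bound.

\section{Preliminaries}

We write $w=w_0w_1\ldots$ for an infinite word over a finite alphabet
$\Sigma$, and $w_{i..}$ for its suffix $w_iw_{i+1}\ldots$. \emph{Almost all}
means all but finitely many.

\subsubsection{Linear Temporal Logic (LTL)}
Formulae are built from $\true$ and atomic propositions by $\neg$, $\vee$,
$\wedge$, \emph{next} ($\X$), and \emph{until} ($\mathsf{U}$). They have the
usual semantics over words whose letters are sets of propositions. We use the
operators $\F\psi\equiv\true\U\psi$ and $\G\psi\equiv\neg\F\neg\psi$, and
their strict versions $\Fs\psi\equiv\X\F\psi$ and $\Gs\psi\equiv\X\G\psi$.
The fragment LTL($\Fs,\Gs$) allows these four temporal operators and no
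others. As $\Gs\psi\equiv\neg\Fs\neg\psi$, we may assume that only $\F$ and
$\Fs$ occur. This rewriting preserves the number of temporal operators.

\subsubsection{Deterministic Rabin Automata and Their Generalization}
A \emph{semiautomaton} has a finite set $M$ of states, an initial state, and
exactly one transition $(m,\alpha,m')$ for each $m\in M$ and
$\alpha\in\Sigma$. Its run over $w$ is denoted by $\sigma(w)=r_0r_1\ldots$,
where $r_i=(m_i,w_i,m_{i+1})$.

A TGDRA is a semiautomaton with a set of \emph{generalized Rabin pairs}
$(K,\{L^j\}_{j\in J})$, where $K$ and all $L^j$ are sets of transitions. A run
\emph{satisfies} the pair if it visits $K$ finitely often and each $L^j$
infinitely often. In a DRA, the pairs have the form $(K,L)$ with sets of
states $K$ and $L$, and they are satisfied in the same way. In both cases, $w$
is accepted if $\sigma(w)$ satisfies some pair.

\subsubsection{Very Weak Alternating Automata and Their Subclass}
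A \emph{very weak alternating co-B\"uchi automaton (VWAA)}
$\mA=(S,\Sigma,\delta,I,F)$ has a finite, partially ordered set $S$ of states,
whose subsets are called \emph{configurations}. Further, $I$ is a set of
initial configurations, $F\subseteq S$, and $\delta$ is a set of transitions
$(s,\alpha,c)$ such that all states of the \emph{target} $c$ are below or
equal to $s$. A transition is \emph{looping} if $s\in c$, and a
\emph{selfloop} if $c=\{s\}$. It leads \emph{into} $Z$ if $c\subseteq Z$. We
put
\[
\pre_\alpha(Z)=\{s\in S\mid s\text{ has an $\alpha$-transition into }Z\}.
\]

An \emph{$\alpha$-multitransition} $T$ selects one $\alpha$-transition for
each state of a configuration $\dom(T)$. The union of the selected targets is
$\range(T)$. We write $c\xrightarrow{\alpha}c'$ if some
$\alpha$-multitransition has domain $c$ and range $c'$. A \emph{run} over $w$
is a sequence $\rho=T_0T_1\ldots$ of $w_i$-multitransitions $T_i$ with
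$\dom(T_0)\in I$ and $\range(T_i)=\dom(T_{i+1})$. It is \emph{accepting} if,
for each $f\in F$, infinitely many $T_i$ contain no looping transition of $f$.
The set $\Inf(\rho)$ consists of the states that lie in infinitely many
$\dom(T_i)$.

\begin{definition}[\cite{BBKS13}]
  A \emph{may-state} has a selfloop for every letter. A \emph{must-state} has
  looping transitions only. An \emph{MMAA} is a VWAA in which every other
  state has no looping transition and occurs in no target.
\end{definition}

\section{Translation of MMAA to TGDRA}\label{sec:mmaa}

We first recall the TGDRA $\mG$ that~\cite{BBKS13} assigns to
$\mA=(S,\Sigma,\delta,I,F)$.

\subsection{Semiautomaton and Acceptance Condition}

The states of $\mG$ are sets of configurations. The initial state is $I$, and
the $\alpha$-successor of $m$ is
$\{c'\mid c\xrightarrow{\alpha}c'\text{ for some }c\in m\}$. Thus $m_i$
collects the configurations that $\mA$ can reach by reading
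$w_0\ldots w_{i-1}$.

Let $\must(Z)$ be the set of must-states in $Z\subseteq S$. For $f\in F\cap Z$
and with $(m,\alpha,m')$ ranging over the transitions of $\mG$, put
\begin{align*}
  \AC_Z&=\{c\subseteq Z\mid\must(c)=\must(Z)\},\\
  \AT_Z&=\{(m,\alpha,m')\mid c\xrightarrow{\alpha}c'
         \text{ for some }c\in\AC_Z\text{ and }c'\in m'\cap\AC_Z\},\\
  \AT_Z^f&=\{(m,\alpha,m')\in\AT_Z\mid
         f\in\pre_\alpha(Z\smallsetminus\{f\})\}.
\end{align*}
For each $Z\subseteq S$, the automaton $\mG$ has the pair
$\GR_Z=(K_Z,\{\AT_Z^f\}_{f\in F\cap Z})$, where $K_Z$ is the complement of
$\AT_Z$.

\subsection{Correctness}

The following lemma holds for every VWAA.

\begin{lemma}\label{lem:rule}
  The automaton $\mA$ accepts $w$ whenever some $Y\subseteq S$ satisfies
  \begin{enumerate}
  \item[(a)] $Y\subseteq\pre_{w_i}(Y)$ for almost all $i$,
  \item[(b)] some member of $m_i$ is a subset of $Y$ for almost all $i$, and
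  \item[(c)] each $f\in F\cap Y$ lies in $\pre_{w_i}(Y\smallsetminus\{f\})$
    for infinitely many $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (b), we can read a prefix of $w$ that contains all exceptions to (a) and
  reach a subset of $Y$. From there on, \emph{let every current state take a
    transition into $Y$, a non-looping one if possible}. This never blocks, by
  (a). States outside $Y$ do not occur again, and (c) gives each
  $f\in F\cap Y$ infinitely many steps in which it does not loop.\qed
\end{proof}

\begin{theorem}[\cite{BBKS13}, Theorem 1]\label{thm:mmaa}
  For every MMAA $\mA$, the automata $\mA$ and $\mG$ accept the same words.
\end{theorem}
\begin{proof}
  Let $\sigma(w)$ satisfy $\GR_Z$, and let $Y$ be the set of states of $Z$
  that occur in some target. Then $Y$ consists of may- and must-states, and
  transitions into $Z$ lead into $Y$. Almost every $r_i$ has a witness
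  $c\xrightarrow{w_i}c'$ for its membership in $\AT_Z$. The must-states of $Y$
  lie in $c$ and the may-states have selfloops, which gives (a). The
  configuration $c'$ gives (b), and the sets $\AT_Z^f$ give (c). By
  Lemma~\ref{lem:rule}, $\mA$ accepts $w$.

  Conversely, let $\rho=T_0T_1\ldots$ be an accepting run over $w$ and
  $Z=\Inf(\rho)$. A must-state is never left, so $\dom(T_i)\in\AC_Z$ for
  almost all $i$. Hence almost every $T_i$ witnesses $r_i\in\AT_Z$. Each
  $f\in F\cap Z$ occurs infinitely often and does not loop forever, so it
  takes infinitely many non-looping transitions. Almost all of them lead into
  $Z$ and witness $r_i\in\AT_Z^f$. Thus $\sigma(w)$ satisfies $\GR_Z$.\qed
\end{proof}

\section{Translation of LTL($\Fs,\Gs$) to TGDRA}\label{sec:ltl}

Formulae can be handled by Theorem~\ref{thm:mmaa} and~\cite{GO01}, but a
direct argument is shorter than this combination. Fix an LTL($\Fs,\Gs$)
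formula $\varphi$. Let $N$ be the set of all $\F\psi$ such that $\F\psi$ or
$\Fs\psi$ is a subformula of $\varphi$, and let $S=N\cup\{\varphi\}$.

\subsection{Semiautomaton}

A formula can be evaluated from the current letter $\alpha$ and the set
$Z\subseteq S$ of formulae that hold at the next position. We define
$\alpha,Z\models\chi$ by reading atomic propositions from $\alpha$, treating
$\true$ and the Boolean connectives as usual, and putting
\begin{align*}
  \alpha,Z\models\Fs\psi &\quad\text{iff}\quad \F\psi\in Z,\\
  \alpha,Z\models\F\psi &\quad\text{iff}\quad
     \alpha,Z\models\psi\ \text{ or }\ \F\psi\in Z.
\end{align*}
These rules consult only $Z\cap N$. For formulae, we set
$\pre_\alpha(Z)=\{\chi\in S\mid\alpha,Z\models\chi\}$. Given a word $w$, let
$V_i=\{\chi\in S\mid w_{i..}\models\chi\}$. Structural induction yields
\begin{equation}\label{eq:step}
  w_{i..}\models\chi\quad\text{iff}\quad w_i,V_{i+1}\models\chi,
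\end{equation}
and in particular $V_i=\pre_{w_i}(V_{i+1})$.

The states of the semiautomaton are sets of subsets of $S$. The initial state
is $\{Z\mid\varphi\in Z\}$, and the $\alpha$-successor of $m$ is
$\{Z\mid\pre_\alpha(Z)\in m\}$. Hence $V_{i+1}\in m_{i+1}$ iff $V_i\in m_i$,
and so, for every $i$,
\begin{equation}\label{eq:track}
  w\models\varphi\quad\text{iff}\quad V_i\in m_i.
\end{equation}

\subsection{Acceptance Condition}

The automaton does not know $V_i$, but the acceptance condition can identify
the limit of the relevant part.

\begin{lemma}\label{lem:limit}
  There is a set $V$ such that $V_i\cap N=V$ for almost all $i$. It is the
  only $Z\subseteq N$ such that, for every $\F\psi\in N$,
  \begin{equation}\label{eq:limit}
    \F\psi\in Z\quad\text{iff}\quad
    w_i,Z\models\psi\text{ for infinitely many }i.
  \end{equation}
\end{lemma}
\begin{proof}
  The sets $V_i\cap N$ decrease. Their limit $V$ contains $\F\psi$ iff $\psi$
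  holds at infinitely many positions, so $V$ solves~\eqref{eq:limit}
  by~\eqref{eq:step}. The right-hand side of~\eqref{eq:limit} consults only
  formulae shorter than $\F\psi$. By induction on length, the solution is
  unique.\qed
\end{proof}

Let $\mG_\varphi$ be the semiautomaton above with one pair
$(K_Z,\{L_Z^{\F\psi}\}_{\F\psi\in Z})$ for each $Z\subseteq N$, where
\begin{align*}
  K_Z&=\{(m,\alpha,m')\mid Z\notin m,\text{ or }\alpha,Z\models\psi
       \text{ for some }\F\psi\in N\smallsetminus Z\},\\
  L_Z^{\F\psi}&=\{(m,\alpha,m')\mid\alpha,Z\models\psi\}.
\end{align*}

\begin{theorem}\label{thm:ltl}
  The TGDRA $\mG_\varphi$ accepts exactly the words satisfying $\varphi$.
\end{theorem}
\begin{proof}
  The pair of $Z$ says that $Z$ solves~\eqref{eq:limit} and belongs to almost
  all $m_i$. By Lemma~\ref{lem:limit}, $w$ is therefore accepted iff
  $V\in m_i$ for almost all $i$. For large $i$ we have
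  $\pre_{w_{i-1}}(V)=\pre_{w_{i-1}}(V_i)$, so $V\in m_i$ iff $V_i\in m_i$. Now
  apply~\eqref{eq:track}.\qed
\end{proof}

\section{Translation of TGDRA to DRA}\label{sec:dra}

The usual degeneralization gives each pair a counter that runs through all its
sets $L^j$. Our pairs have many of these conditions in common, which lets each
counter check just one of them.

Order $S$ linearly. For a non-empty $Y\subseteq S$, let $Y^-$ be $Y$ without
its greatest element. Suppose that every such $Y$ is assigned a set of letters
$E_Y$. We call $\emptyset$ \emph{recurrent} for every word $w$. A non-empty
$Y$ is \emph{recurrent} for $w$ if $Y^-$ is and infinitely many $w_i$ lie in
$E_Y$. A TGDRA is \emph{nested} if its pairs are indexed by subsets of $S$
and, for some order and sets $E_Y$, the run $\sigma(w)$ satisfies the pair of
$Z$ exactly when it visits $K_Z$ finitely often and $Z$ is recurrent for $w$.

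Both our TGDRA are nested.
\begin{itemize}
\item For $\mG$, extend the partial order of $\mA$ to a linear one. If the
  greatest element $s$ of $Y$ is in $F$, put
  $E_Y=\{\alpha\mid s\in\pre_\alpha(Y^-)\}$. As no transition leads upwards,
  the condition $f\in\pre_\alpha(Z\smallsetminus\{f\})$ depends only on the
  part of $Z$ below $f$.
\item For $\mG_\varphi$, order $S$ by length, breaking ties arbitrarily. If
  the greatest element of $Y$ is $\F\psi\in N$, put
  $E_Y=\{\alpha\mid\alpha,Y\models\psi\}$. The condition
  $\alpha,Z\models\psi$ depends only on the part of $Z$ below $\F\psi$.
\end{itemize}
In all other cases, $E_Y=\Sigma$.

A state of the DRA $\mD$ is a triple $(m,B,x)$. Here $m$ is a state of the
TGDRA, $B\subseteq2^S$, and $x$ assigns a \emph{level} $x(Y)\in\{0,1,2\}$ to
each non-empty $Y\subseteq S$. We set $x(\emptyset)=2$ permanently. Initially,
$m$ is the initial state, $B$ is empty, and all non-empty sets are at level
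$0$. On a letter $\alpha$, the first component takes its transition $r$, the
second becomes $\{Z\mid r\in K_Z\}$, and the level of each non-empty $Y$ moves
\begin{itemize}
\item from $0$ to $1$ if $x(Y^-)=2$,
\item from $1$ to $2$ if $\alpha\in E_Y$,
\item from $2$ to $0$ always.
\end{itemize}
Otherwise the level stays unchanged. The pair of $Z$ is replaced by the Rabin
pair $(\{(m,B,x)\mid Z\in B\},\{(m,B,x)\mid x(Z)=2\})$.

\begin{lemma}\label{lem:dra}
  A nested TGDRA is equivalent to its DRA $\mD$.
\end{lemma}
\begin{proof}
  It suffices to show, by induction on $|Y|$, that $x(Y)=2$ infinitely often
  iff $Y$ is recurrent. This is clear for $\emptyset$. For other $Y$, each
  round $0,1,2$ needs a moment with $x(Y^-)=2$ and a letter of $E_Y$.
  Conversely, if both come infinitely often, the level never gets stuck.\qed
\end{proof}

\section{Complexity}\label{sec:compl}

Let $n$ be the number of states of $\mA$ or the length of $\varphi$. In the
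latter case, $|S|$ exceeds the number of temporal operators by at most one, so
$|S|\le n$ in both cases. The TGDRA thus has at most $2^{2^n}$ states and
$2^n$ pairs. The DRA has the same number of pairs and at most
\[
2^{2^n}\cdot2^{2^n}\cdot3^{2^n}=12^{2^n}\in2^{\mO(2^n)}
\]
states. The bound of~\cite{BBKS13} is $2^{2^n}(n+2)^{2^n}$, where the second
factor comes from the usual counters. Ours equals it for $n=4$ and is smaller
for all larger $n$.

\section{Beyond the LTL($\Fs,\Gs$) Fragment}\label{sec:beyond}

\subsubsection{Automata}
Following~\cite{BBKS13}, a VWAA is \emph{may/must in the limit (limMMAA)} if
each state outside $F$ is a must-state or has no looping transition, and only
may- and must-states are reachable from must-states. For such an automaton,
$\mG$ keeps the pair $\GR_Z$ only if $Z$ consists of must-states and of
may-states reachable from them.

\begin{theorem}\label{thm:lim}
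  Theorem~\ref{thm:mmaa} holds for every limMMAA.
\end{theorem}
\begin{proof}
  The proof of Theorem~\ref{thm:mmaa} applies unchanged, provided that the
  pair of $Z=\Inf(\rho)$ is kept for each accepting run $\rho$. So we show
  that every $s\in Z$ is reachable, in zero or more steps, from a must-state
  of $Z$. Let $s$ be a maximal counterexample. By maximality, no other state
  of $Z$ has $s$ in a target. Once $\rho$ stays within $Z$, the state $s$ can
  thus appear only by looping, and as it appears infinitely often, it loops
  forever. Hence $s\notin F$, and so $s$ is a must-state, a contradiction.\qed
\end{proof}

\subsubsection{Formulae}
The largest fragment treated in~\cite{BBKS13} is
\[
\varphi~::=~\psi~\mid~\varphi\vee\varphi~\mid~\varphi\wedge\varphi~\mid~
\X\varphi~\mid~\varphi\U\varphi,
\]
with $\psi$ in LTL($\Fs,\Gs$). We keep the definition of $N$ and add to $S$
all $\mathsf{U}$-subformulae and all arguments of $\X$. The evaluation gets
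two more rules:
\begin{align*}
  \alpha,Z\models\X\chi &\quad\text{iff}\quad \chi\in Z,\\
  \alpha,Z\models\chi\U\chi' &\quad\text{iff}\quad
    \alpha,Z\models\chi',\ \text{ or }\
    \alpha,Z\models\chi\text{ and }\chi\U\chi'\in Z.
\end{align*}
The automaton $\mG_\varphi$ is then defined as before.

\begin{theorem}\label{thm:ext}
  Theorem~\ref{thm:ltl} holds for every formula of this fragment.
\end{theorem}
\begin{proof}
  Equivalence~\eqref{eq:step} remains valid, and so does
  Lemma~\ref{lem:limit}, which concerns LTL($\Fs,\Gs$) formulae only. It
  remains to show that $w\models\varphi$ iff $V\in m_i$ for almost all $i$.

  For each $i$ with $V_i\cap N=V$, put $Y^i_i=V$ and
  $Y^i_j=\pre_{w_j}(Y^i_{j+1})$ for $j<i$. Then $V\in m_i$ iff
  $\varphi\in Y^i_0$. No negation stands above $\X$ or $\mathsf{U}$, so adding
  formulae outside $N$ to $Z$ preserves $\alpha,Z\models\chi$. Downward
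  induction on $j$ therefore gives $Y^i_j\cap N=V_j\cap N$ and
  $Y^i_j\subseteq V_j$. In particular, $V\in m_i$ implies $w\models\varphi$.

  For the converse, we show by induction along the grammar that
  $w_{j..}\models\chi$ implies $w_j,Y^i_{j+1}\models\chi$ for almost all $i$.
  For $\chi$ in LTL($\Fs,\Gs$), this holds as $Y^i_{j+1}$ and $V_{j+1}$ agree
  on $N$. The cases $\vee$, $\wedge$, and $\X$ are immediate. For
  $\chi\U\chi'$, pick a position $k\ge j$ where $\chi'$ holds, with $\chi$
  true at $j,\ldots,k-1$. The induction hypothesis covers these finitely many
  facts for almost all $i$, and the rule for $\mathsf{U}$ then applies at
  $k,k-1,\ldots,j$. Taking $\varphi$ and $j=0$ completes the proof.\qed
\end{proof}

In both extensions, the TGDRA is nested for the same reason as before, and
$|S|\le n$. All bounds of Section~\ref{sec:compl} therefore carry over.

\section{Conclusion}

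The determinization of may/must automata in~\cite{BBKS13} rests on one rule:
stay within a guessed set and leave each state whenever possible. For
formulae, even this rule can be avoided, because the right guess is the unique
solution of a triangular system. Triangularity also removes the $\log\log n$
term from the size of the DRA. We have not examined how the shared counters
behave in practice.

\end{document}
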